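# Minimal presentations and minimal resolutions for monoids of order-decreasing partial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein found quiver presentations for the algebras of the monoid $\mathcal{PF}_n$ of order-decreasing partial functions on a chain and of the partial Catalan monoid $\mathcal{PC}_n$. We extend the first presentation to every finite poset, prove that it has the fewest possible relations, and determine the global dimension. For $\mathcal{PF}_n$ and $\mathcal{PC}_n$ we also find all higher syzygies: we construct minimal projective resolutions and compute all Ext groups between simple modules, over any field.

## 1. Introduction

Let $K$ be a field and $P$ a finite poset. Let $\mathcal{PF}(P)$ be the monoid of partial maps $u$ on $P$ with $u(x)\le x$, composed from right to left, and let $\mathcal{IF}(P)$ be its submonoid of injective maps. For the chain $P=[n]$ we write $\mathcal{PF}_n$ and $\mathcal{IF}_n$. Let $\mathcal{PO}_n$ be the monoid of order-preserving partial maps on $[n]$, and let $\mathcal{PC}_n=\mathcal{PO}_n\cap\mathcal{PF}_n$.

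### Previous results

Stein found the quivers of $K\mathcal{PO}_n$, $K\mathcal{PC}_n$ and $K\mathcal{PF}_n$ in [S1], and quiver presentations in [S2]. He uses two families of relations (PC1), (PC2) for $\mathcal{PC}_n$, and six families (PF1)–(PF6) for $\mathcal{PF}_n$. He does not address minimality or higher syzygies, and he leaves the details for $\mathcal{IF}_n$ aside.

For $\mathcal{PO}_n$ the higher syzygies are known. By [S2], its nontrivial block is Morita equivalent to the opposite of the algebra of a truncated category of order-preserving injections. That algebra is Koszul of global dimension $n-1$ by Li and Zhang [LZ]. We therefore do not treat $\mathcal{PO}_n$.

The opposite of $\mathcal{PF}(P)$ is $\mathcal R$-trivial. Margolis and Steinberg [MS] described the quivers of $\mathcal R$-trivial monoids, and Steinberg [Sb] recently proved that these monoids admit quiver presentations over $\mathbb Z$. Other transformation monoids are treated in [S3, S4, S5]. To my knowledge, the higher Ext groups and the global dimensions of $K\mathcal{PF}_n$ and $K\mathcal{PC}_n$ have not been determined, and no explicit quiver presentation of $K\mathcal{PF}(P)$ is known for general $P$.

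### Notation

Fix a linear extension $\prec$ of $P$, and write $(i,j)=\{z:i<z<j\}$. Let $\mathcal E$ be the category whose objects are the subsets of $P$ and whose morphisms are the surjections $f:A\to B$ with $f(a)\le a$. Then $K\mathcal{PF}(P)$ is isomorphic to the category algebra $\Lambda=K\mathcal E$, and it has one simple left module $S_A$ for each $A\subseteq P$ (see Section 2).

For a morphism $f:A\to B$ and $z\in P$, put
$$T_f(z)=\{a\in A: f(a)<z<a\},\qquad \Gamma(f)=\{z\notin A\cup B: T_f(z)\neq\varnothing\}.$$
We call the elements of $\Gamma(f)$ the *gaps* of $f$.

For $i<j$, let $e_{ij}:P\to P$ send $j$ to $i$ and fix everything else. If $j\in A$, its restriction $e^A_{ij}:A\to e_{ij}(A)$ is called a *move*. Its set of gaps is $(i,j)\setminus A$.

Let $Q$ be the quiver whose vertices are the subsets of $P$ and whose arrows are the moves without gaps. The *value* of a path in $Q$ is its composite in $\mathcal E$. A maximal chain $z_1<\dots<z_r$ of $(i,j)\setminus A$ gives a path $e_{iz_1}e_{z_1z_2}\cdots e_{z_rj}$ starting at $A$, with value $e^A_{ij}$.

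For each move with gaps, choose one maximal chain in each connected component of the poset $(i,j)\setminus A$. Call the resulting paths *chosen*, and denote one of them by $w^A_{ij}$. For an arrow, put $w^A_{ij}=e^A_{ij}$. We omit superscripts once the starting vertex is specified.

### New results

Call a quiver presentation *minimal* if, for all $A,B$, it has exactly $\dim\operatorname{Ext}^2(S_A,S_B)$ relations from $A$ to $B$. No quiver presentation has fewer.

**Theorem A.** *For every finite poset $P$, the quiver $Q$ with the following relations is a minimal quiver presentation of $K\mathcal{PF}(P)$.*

* **(R1)** $w=w^A_{ij}$, *for each chosen path $w\ne w^A_{ij}$ with value $e^A_{ij}$.*
* **(R2)** $w_{ij}w_{st}=w_{s't}w_{ij}$, *starting at $A$, where $s'=e_{ij}(s)$. Here $j\prec t$ lie in $A$, $i<j$, $s<t$, and $(i,j)\cup(s,t)\subseteq A\cup\{i,s\}$.*

*Moreover, $\operatorname{gl.dim}K\mathcal{PF}(P)$ is the number of non-minimal elements of $P$.*

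For a chain, (R1) is empty. The relations (R2) with $(s,t)\subseteq A$ are then Stein's (PF1)–(PF5). The others have $s<i$ and $i\notin A$, and they are his (PF6). So Theorem A contains his theorem for $\mathcal{PF}_n$ and proves that his presentation is minimal. Our proof does not use his.

For $f:A\to B$ define
$$\kappa(f)=|A\setminus B|+|\Gamma(f)|,\qquad 
\beta(f)=\prod_{b\in B}\big|f^{-1}(b)\setminus\{b\}\big|!\ \prod_{z\in\Gamma(f)}\big(|T_f(z)|-1\big).$$

**Theorem B.** *For $K\mathcal{PF}_n$, all $A,B\subseteq[n]$ and all $k\geq0$,*
$$\dim\operatorname{Ext}^k(S_A,S_B)=\sum_f\beta(f),$$
*where $f$ runs over the morphisms $A\to B$ that fix $A\cap B$ pointwise and satisfy $\kappa(f)=k$. A minimal projective bimodule resolution, with integer coefficients, is given by (8) below.*

For example, if $A$ consists of the $m$ largest elements of $[n]$ and $2\le m<n$, then
$$\dim\operatorname{Ext}^{n-1}(S_A,S_{\{1\}})=m!\,(m-1)^{n-m-1}.$$
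In Section 6 we deduce the projective dimension of every simple $K\mathcal{PF}_n$-module and the corresponding results for injective maps.

**Theorem C.** *For $J\subseteq A\setminus\{1\}$, put $A_J=(A\cup\{j-1:j\in J\})\setminus J$. Over $K\mathcal{PC}_n$, the space $\operatorname{Ext}^k(S_A,S_B)$ is one-dimensional if $B=A_J$ for some such $J$ with $|J|=k$, and is zero otherwise. Consequently $\operatorname{pd}S_A=|A\setminus\{1\}|$, the global dimension is $n-1$, and Stein's presentation is minimal.*

The complex in Section 3 is modelled on resolutions from rewriting systems [A] and on Lebed's complexes for idempotent braidings [L]. We verify its properties directly. The key step in Section 5 is a bijection modelled on path compression in union–find algorithms.

## 2. Preliminaries

Following [S1], consider the map
$$u\longmapsto\sum_{A\subseteq\operatorname{dom}u}\big(u|_A:A\to u(A)\big).$$
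It is multiplicative, and it is unitriangular with respect to restriction of maps. Hence it defines an isomorphism $K\mathcal{PF}(P)\cong\Lambda$. It also identifies $K\mathcal{IF}(P)$ and $K\mathcal{PC}_n$ with the algebras of the subcategories of injective and of order-preserving morphisms.

Number the elements of $P$ as $1,2,\dots$ according to $\prec$, and let $\operatorname{wt}A$ be the sum of the numbers of the elements of $A$. The *drop* $\operatorname{wt}A-\operatorname{wt}B$ of $f:A\to B$ is additive under composition, and it is positive unless $f$ is an identity. So $Q$ is acyclic, and the non-identity morphisms span the radical $\mathfrak r$ of $\Lambda$.

The simple left and right modules $S_A$ and $S'_A$ are one-dimensional and correspond to the idempotents $1_A$. The space $\operatorname{Ext}^k(S_A,S_B)$ is dual to $\operatorname{Tor}_k(S'_B,S_A)$.

We use two standard results.

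**Counting relations** [B, §1]. *Suppose $\Lambda\cong KQ'/I$, where $Q'$ is acyclic with arrow ideal $\mathfrak a$ and $I\subseteq\mathfrak a^2$. Then*
$$\dim 1_B\big(I/(\mathfrak aI+I\mathfrak a)\big)1_A=\dim\operatorname{Ext}^2(S_A,S_B).$$
*In particular, any set of relations generating $I$ has at least this many members from $A$ to $B$.*

**Perturbation lemma** (see [Cr]). *Let $(X,\delta)$ be a complex of modules. Let $\pi$ be an idempotent endomorphism of degree $0$ and $\eta$ an endomorphism of degree $1$, with*
$$\delta\eta+\eta\delta=1-\pi,\qquad \delta\pi=\pi\delta=\eta\pi=\pi\eta=\eta^2=0. \tag{1}$$
*Suppose $d=\delta+d'$ is another differential and $\eta d'$ is nilpotent. Then $\pi X$, with differential $\sum_{r\ge0}(-1)^r\pi d'(\eta d')^r$, is a complex homotopy equivalent to $(X,d)$.*

## 3. A resolution by forests

A *forest* is a map $p:J\to P$, where $J\subseteq P$ and $p(j)<j$ for all $j\in J$. The elements of $p^{-1}(x)$ are the *children* of $x$. The *branch* of $x\in P$ is the sequence $x,p(x),p^2(x),\dots$, ending at its first term outside $J$. We denote that last term by $\rho_p(x)$.

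For $j\in J$, define two forests with domain $J\setminus\{j\}$:
$$p\setminus j=p|_{J\setminus\{j\}},\qquad p/j=e_{p(j),j}\circ(p\setminus j).$$
Branches of $p\setminus j$ stop at $j$, while branches of $p/j$ that start elsewhere skip $j$. Therefore
$$\rho_p=\rho_{p/j}\,e_{p(j),j}=e_{\rho_p(j),j}\,\rho_{p\setminus j}. \tag{2}$$

A pair $(A,p)$ is a *cell* if $J\subseteq A\cup p(J)$. Equivalently, every element of $J$ lies on the branch of some element of $A$. The *degree* of the cell is $|J|$, and its *value* is $f=\rho_p|_A:A\to B$, where $B=\rho_p(A)$. Since $B\cap J=\varnothing$ and $f$ fixes $A\setminus J$, every cell satisfies
$$f|_{A\cap B}=\mathrm{id},\qquad J\cap A=A\setminus B,\qquad J\setminus A\subseteq\Gamma(f),\qquad p(J)\subseteq J\cup B. \tag{3}$$

Let $\widetilde X$ have as a basis all triples $(h,p,g)$, where $p$ is a forest and $g:D\to A$ and $h:\rho_p(A)\to E$ are morphisms. It is graded by $|J|$. It is a $\Lambda$-bimodule by composition with $h$ on the left and with $g$ on the right. Define
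$$R_j(h,p,g)=(h,\ p/j,\ e_{p(j),j}\,g),\qquad L_j(h,p,g)=(h\,e_{\rho_p(j),j},\ p\setminus j,\ g),$$
with the evident restrictions of maps. By (2), these are well defined and preserve the *total value* $h\rho_pg$. Put
$$\varepsilon(x,J)=(-1)^{|\{t\in J\,:\,t\prec x\}|},\qquad d=\sum_{j\in J}\varepsilon(j,J)(R_j-L_j).$$

**Lemma 1.** *We have $d^2=0$. The triples for which $(A,p)$ is not a cell span a subcomplex of bimodules.*

*Proof.* Since morphisms are surjective, $h$ is determined by $p$, $g$ and the total value. So identities between the operators need only be checked on $(p,g)$.

Let $j\ne t$ lie in $J$. The identities $L_jL_t=L_tL_j$ and $R_jL_t=L_tR_j$ are immediate. The operator $R_tR_j$ sends $(p,g)$ to $(u\circ p|_{J\setminus\{j,t\}},\,ug)$, where $u=e_{(p/j)(t),t}\,e_{p(j),j}$. By (2), $u=\rho_q$ for $q=p|_{\{j,t\}}$, which is symmetric in $j$ and $t$. Thus $R_tR_j=R_jR_t$, and the alternating signs give $d^2=0$.

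Now suppose $z\in J\setminus(A\cup p(J))$. Then $p/z=p\setminus z$ and $e_{p(z),z}\,g=g$, so the terms $R_z$ and $L_z$ cancel. In every other term, $z$ remains in the domain of the forest, has no children, and lies outside the image of the third component. ∎

Let $X$ be the quotient complex. The bimodule $X_k$ is projective: it has one summand $\Lambda1_B\otimes_K1_A\Lambda$ for each cell of degree $k$ with value $A\to B$. The map $(h,\varnothing,g)\mapsto hg$ is an augmentation $X_0\to\Lambda$.

**Proposition 2.** *$X$ is a projective bimodule resolution of $\Lambda$.*

*Proof.* All terms of the augmented complex are projective left modules. If we filter it by the powers of $\mathfrak r$, the successive quotients are direct sums of its tensor products with simple right modules. It therefore suffices to prove exactness after applying each $S'_B\otimes_\Lambda-$.

If $(A,p)$ is a cell and $j\in J$, then $j\in\rho_{p\setminus j}(A)$. So $L_j$ introduces a left factor in $\mathfrak r$, and it vanishes in $S'_B\otimes_\Lambda X$. This complex is thus a direct sum of complexes $Y_\varphi$, indexed by the morphisms $\varphi:D\to B$. A basis of $Y_\varphi$ consists of the pairs $(p,g)$ such that $(g(D),p)$ is a cell and $\rho_pg=\varphi$. The differential is $\sum_j\varepsilon(j,J)R_j$.

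If $\varphi=1_B$, the only basis element is $(\varnothing,1_B)$, and $Y_\varphi$ maps isomorphically onto $S'_B$.

Otherwise, let $t$ be the $\prec$-largest point moved by $\varphi$, and consider a basis element $(p,g)$. For $x\succ t$ in $D$, the branch of $g(x)$ is the single point $x$. For $x\prec t$ in $D$, every point on the branch of $g(x)$ precedes $t$. So only the branch of $g(t)$ can contain $t$, and only as its first term. As $\varphi(t)\ne t$, we conclude that
$$t\notin p(J),\qquad t\notin g(D\setminus\{t\}),\qquad t\in J\iff g(t)=t.$$

It follows that $R_t$ is a bijection from the basis elements with $t\in J$ to those with $t\notin J$. Its inverse extends $p$ by $t\mapsto g(t)$ and then redefines $g(t)=t$. The elements with $t\notin J$ span a subcomplex, and the component of the differential from the other elements into this subcomplex is $\pm R_t$. Hence $Y_\varphi$ is the mapping cone of an isomorphism, so it is acyclic. ∎

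For $f:A\to B$, let $C(f)$ have as a basis the forests $p$ such that $(A,p)$ is a cell with value $f$. Give it the differential
$$\delta p=\sum_{z\in J\setminus A}\varepsilon(z,J)\,p/z.$$
On a generator $(1_B,p,1_A)$ of $X$, the terms $R_z$ with $z\notin A$ give $\delta$. All other terms of $d$ have a factor in $\mathfrak r$. Thus
$$X=\bigoplus_{f:A\to B}\Lambda1_B\otimes C(f)\otimes1_A\Lambda,\qquad d=\delta+d',\qquad d'X\subseteq\mathfrak rX+X\mathfrak r. \tag{4}$$
Since $X\otimes_\Lambda S_A$ is a projective resolution of $S_A$, we obtain
$$\operatorname{Ext}^k(S_A,S_B)^*\cong\bigoplus_{f:A\to B}H_k(C(f)). \tag{5}$$

## 4. Proof of Theorem A

Evaluating at $y$ and at the other points shows that
$$e_{ij}e_{xy}=e_{e_{ij}(x),y}\,e_{ij}\qquad\text{whenever }y\notin\{i,j\}. \tag{6}$$

**Normal forms.** A *word* is a composable sequence of moves $e_{i_mj_m}\cdots e_{i_1j_1}$. Call it *normal* if $j_1\prec\dots\prec j_m$. In a normal word starting at $A$, no $j_l$ equals an earlier $i_{l'}$. Hence every $j_l$ lies in $A$, and the word sends $j_l$ to $i_l$ and fixes the rest of $A$. It follows that every morphism is the value of exactly one normal word, obtained by listing the points it moves. In particular, $Q$ generates $\mathcal E$.

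A non-normal word has a factor $e_{ij}e_{st}$ with $j\preceq t$, starting at some vertex $A'$. We have $j\ne t$, because $t\notin e_{st}(A')$. Rewrite this factor as follows.

* If $j\in A'$, replace it by $e_{s't}e_{ij}$, where $s'=e_{ij}(s)$.
* If $j\notin A'$, then $j=s$. Replace the factor by $e_{it}$.

Both replacements preserve the value. The second shortens the word. The first preserves the length and removes an inversion from the sequence $j_1,\dots,j_m$. So every word can be rewritten to the normal word with the same value.

**The relations suffice.** Let $\sim$ be the congruence on paths generated by (R1) and (R2). We prove by induction on the drop $N$ that paths with the same value are equivalent. The case $N=0$ is trivial.

Substitute the paths $w$ for the moves in the rewriting above. It then suffices to prove the following equivalences for paths of drop $N$ starting at $A$:

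(a) $w_{iz}w_{zj}\sim w_{ij}$, for $j\in A$ and $z\in(i,j)\setminus A$;

(b) $w_{ij}w_{st}\sim w_{s't}w_{ij}$, for $j\prec t$ in $A$, $i<j$ and $s<t$.

By induction, we may replace any proper subpath by another path with the same value.

For (a), suppose $z<z'$ in $(i,j)\setminus A$. Then
$$w_{iz}w_{zj}\sim w_{iz}w_{zz'}w_{z'j}\sim w_{iz'}w_{z'j}.$$
So the class of $w_{iz}w_{zj}$ depends only on the component of $z$. Taking $z$ on the chosen chain shows that this class contains the chosen path of that component. Now apply (R1).

If (b) is not itself a relation (R2), then some $z\notin A\cup\{i,s\}$ lies in $(s,t)$ or in $(i,j)$. In the first case, (6) gives
$$w_{ij}w_{st}\sim w_{ij}w_{sz}w_{zt}\sim w_{s'z}w_{ij}w_{zt}\sim w_{s'z}w_{zt}w_{ij}\sim w_{s't}w_{ij}.$$
In the second case, put $s''=e_{zj}(s)$. Then $e_{iz}(s'')=s'$, because $s\ne z$, and
$$w_{ij}w_{st}\sim w_{iz}w_{zj}w_{st}\sim w_{iz}w_{s''t}w_{zj}\sim w_{s't}w_{iz}w_{zj}\sim w_{s't}w_{ij}.$$
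Each step replaces a proper subpath, so (b) follows.

Thus (R1) and (R2) present $\mathcal E$, and hence $\Lambda$. They involve only paths of length at least two, so $Q$ is the ordinary quiver of $\Lambda$.

**Minimality.** By (5) and the lower bound in Section 2, it suffices to show that $\dim H_2(C(f))$ is at least the number of relations with value $f$. The value of a relation (R1) moves one point, and the value of a relation (R2) moves two, so we can treat the families separately.

Let $f=e^A_{ij}$. A cell with value $f$ is a single branch from $j$ to $i$ through a possibly empty chain of $(i,j)\setminus A$. So $C(f)$ is the shifted augmented chain complex of the order complex of this poset, and
$$H_k(C(e^A_{ij}))\cong\widetilde H_{k-2}\big((i,j)\setminus A;K\big). \tag{7}$$
For $k=2$, the dimension is the number of relations (R1) with value $f$.

To a relation (R2) associate the forest $p$ given by $p(j)=i$ and $p(t)=s$. The cell $(A,p)$ has the same value $f:A\to B$ as the relation, and $A\cup B=A\cup\{i,s\}$. Since $j,t\in A$, we have $\delta p=0$.

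Suppose $p=q/z$ for a basis element $q$ of $C(f)$ and a gap $z$. Then $z$ has a $q$-child $x\in\{j,t\}$, so $p(x)<z<x$. As $z\notin A\cup B$, this contradicts the condition in (R2). Hence $p$ occurs in no boundary, and these forests are linearly independent in $H_2(C(f))$.

**Global dimension.** The domain of a forest contains no minimal element. So Proposition 2 bounds the global dimension by the number of non-minimal elements.

If $A=P$, then $\delta=0$ and $J=P\setminus B$. By (5),
$$\dim\operatorname{Ext}^{|P\setminus B|}(S_P,S_B)=\prod_{j\notin B}|\{i:i<j\}|.$$
This is nonzero when $B$ is the set of minimal elements, so the bound is attained. ∎

For $A=\{j\}$, formula (7) agrees with the classical formula for incidence algebras [Ci]. It shows that, for general $P$, the dimensions of the higher Ext groups can depend on the characteristic. Theorem B shows that this does not happen for chains.

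## 5. Proof of Theorem B

Let $P=[n]$ and fix $f:A\to B$. By (3), $C(f)=0$ unless $f$ fixes $A\cap B$ pointwise, so assume that it does.

Let $z_1<\dots<z_m$ be the gaps of $f$. Let $C^{(l)}$ be the subcomplex spanned by the forests with $J\setminus A\subseteq\{z_1,\dots,z_l\}$. Then $C^{(m)}=C(f)$.

**The initial complex.** The complex $C^{(0)}$ is concentrated in degree $|A\setminus B|$. For $b\in B$, write $f^{-1}(b)\setminus\{b\}=\{a_1<\dots<a_r\}$. A basis element is obtained by choosing, independently for each $b$ and $u$, a value
$$p(a_u)\in\{b,a_1,\dots,a_{u-1}\}.$$
Hence $\dim C^{(0)}=\prod_{b\in B}|f^{-1}(b)\setminus\{b\}|!$.

**Path compression.** Fix $l\ge1$, and put $z=z_l$ and $T=T_f(z)$. Let $p$ be a basis element of $C^{(l-1)}$ and let $a\in T$. Since $z\notin J\cup B$, the branch of $a$ jumps over $z$. It therefore begins with $a_0,\dots,a_r,v$, where
$$a=a_0>a_1>\dots>a_r>z>v.$$
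Each $a_u$ lies in $J$ and exceeds $z$. So it lies in $A$, and hence in $T$. Define a forest $p^a$ on $J\cup\{z\}$ by
$$p^a(a_0)=\dots=p^a(a_r)=z,\qquad p^a(z)=v,$$
and $p^a=p$ elsewhere.

**Lemma 3.** *The map $(p,a)\mapsto p^a$ is a bijection onto the set of basis elements of $C^{(l)}$ whose domain contains $z$. Moreover:*

1. *$p^a/y=(p/y)^a$ for every $y\in J\setminus A$;*
2. *$p^{a_*}/z=p$ for $a_*=\min T$.*

*Proof.* The construction does not change the endpoint of the branch of any element of $A$. The only vertices that lose a child are $a_1,\dots,a_r$, which lie in $A$, and $v$, which gains the child $z$. The vertex $z$ has the child $a$. So $(A,p^a)$ is a cell with value $f$.

Conversely, let $q$ be a basis element of $C^{(l)}$ whose domain contains $z$. Since $z\notin A$, it has children; list them as $a_0>\dots>a_r$. They lie in $A$, because the domain of $q$ contains no gap larger than $z$. So they lie in $T$. Remove $z$ from the domain, and set
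$$p(a_u)=a_{u+1}\quad(u<r),\qquad p(a_r)=q(z),$$
with $p=q$ elsewhere. Then $(A,p)$ is a cell with value $f$, and $q\mapsto(p,a_0)$ is the inverse construction.

For statement 1, note that $y<z$. Passing to $p/y$ leaves $a_0,\dots,a_r$ unchanged and replaces $v$ by $e_{p(y),y}(v)$. So the two operations commute. For statement 2, the minimality of $a_*$ forces $r=0$. ∎

**Splitting the complex.** Define linear maps on $C^{(l-1)}$ by
$$\sigma_a p=\varepsilon(z,J)\,p^a\in C^{(l)},\qquad \tau_ap=p^a/z\in C^{(l-1)}.$$
For $y\in J\setminus A$ we have $y<z$, so
$$\varepsilon(y,J\cup\{z\})=\varepsilon(y,J),\qquad \varepsilon(z,J\setminus\{y\})=-\varepsilon(z,J).$$
Lemma 3 now gives
$$\delta\sigma_a+\sigma_a\delta=\tau_a,\qquad \tau_{a_*}=1.$$
In particular, $\tau_a$ commutes with $\delta$.

Put $\sigma=\sigma_{a_*}$ and $\theta_a=\sigma_a-\sigma\tau_a$. Then $\delta\theta_a=-\theta_a\delta$. By Lemma 3, the maps $\sigma_a$ are injective and
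$$C^{(l)}=C^{(l-1)}\oplus\bigoplus_{a\in T}\sigma_aC^{(l-1)}$$
as vector spaces. Replacing $\sigma_a$ by $\theta_a$ for $a\ne a_*$ is a unitriangular change of basis. We obtain a direct sum of complexes
$$C^{(l)}=\big(C^{(l-1)}\oplus\sigma C^{(l-1)}\big)\ \oplus\bigoplus_{a\in T\setminus\{a_*\}}\theta_aC^{(l-1)}.$$

The first summand is contractible, because $\delta\sigma+\sigma\delta=1$ on $C^{(l-1)}$. Each of the other $|T|-1$ summands is a copy of $C^{(l-1)}$ with degrees raised by one. By induction on $l$, the homology of $C(f)$ is concentrated in degree $\kappa(f)$ and has dimension $\beta(f)$. Together with (5), this proves the formula for Ext.

**The minimal resolution.** On $C^{(0)}$ put $\pi_0=1$ and $\eta_0=0$. For $x\in C^{(l-1)}$ and $a\ne a_*$, define recursively
$$\pi_lx=0,\qquad \pi_l\sigma x=0,\qquad \pi_l\theta_ax=\theta_a\pi_{l-1}x,$$
$$\eta_lx=\sigma x,\qquad \eta_l\sigma x=0,\qquad \eta_l\theta_ax=-\theta_a\eta_{l-1}x.$$
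The identities (1) hold on the contractible summand because $\delta\sigma+\sigma\delta=1$. They hold on the other summands by induction, because $\delta\theta_a=-\theta_a\delta$.

Put $\pi=\pi_m$, $\eta=\eta_m$ and $H(f)=\pi C(f)$. The space $H(f)$ has the basis
$$\theta_{a_m}\cdots\theta_{a_1}p,$$
where $p$ runs over the basis of $C^{(0)}$, each $a_l$ runs over $T_f(z_l)\setminus\{\min T_f(z_l)\}$, and $\theta_{a_l}$ is the operator belonging to $z_l$. Set $H(f)=0$ when $C(f)=0$.

Extend $\pi$ and $\eta$ to bimodule endomorphisms of $X$ using (4). The image of $\eta d'$ lies in the bimodule radical $\mathfrak rX+X\mathfrak r$, so $\eta d'$ is nilpotent. By Proposition 2 and the perturbation lemma,
$$M_k=\bigoplus_{\substack{f:A\to B\\ \kappa(f)=k}}\Lambda1_B\otimes H(f)\otimes1_A\Lambda,\qquad 
\partial=\sum_{r\ge0}(-1)^r\pi d'(\eta d')^r \tag{8}$$
is a projective bimodule resolution of $\Lambda$. The sum defining $\partial$ is finite and has integer coefficients. By (4), $\partial M\subseteq\mathfrak rM+M\mathfrak r$, so the resolution is minimal. Consequently $M\otimes_\Lambda S_A$ is the minimal projective resolution of $S_A$. ∎

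## 6. Consequences

**Corollary 4.** *Let $A\subseteq[n]$. Let $m$ be the largest integer with $m-1,m\in A$, or $m=1$ if there is none. Over $K\mathcal{PF}_n$,*
$$\operatorname{pd}S_A=m-1+|\{a\in A:a>m\}|.$$

*Proof.* Let $f:A\to B$ contribute a nonzero term in Theorem B. We claim that $f(a)\ge a-1$ for all $a>m$ in $A$.

Otherwise, take the largest counterexample $a$. We have $a-1\notin A$. Larger elements of $A$ have images at least $a$, and smaller elements of $A$ are less than $a-1$. So $a-1$ is a gap with $T_f(a-1)=\{a\}$. This gives $\beta(f)=0$, a contradiction.

It follows that
$$(A\setminus B)\cup\Gamma(f)\subseteq\{2,\dots,m\}\cup\{a\in A:a>m\},$$
which proves the upper bound. Equality holds for the map with $f(a)=1$ for $a\le m$ and $f(a)=a-1$ for $a>m$. This map fixes $A\cap B\subseteq\{1\}$. Every gap $z$ has $m-1,m\in T_f(z)$, so $\beta(f)>0$. ∎

**Corollary 5.** *Keeping only the arrows and relations with injective value in Theorem A gives a minimal quiver presentation of $K\mathcal{IF}(P)$. Theorem B holds for $K\mathcal{IF}_n$ when all morphisms are required to be bijections. For $n\ge3$, we have $\operatorname{gl.dim}K\mathcal{IF}_n=n-2$.*

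*Proof.* A composite of surjections is injective exactly when all its factors are. So a derivation between two paths with injective value uses only arrows and relations with injective value.

Likewise, $X$ is a direct sum of complexes indexed by total value, and $\pi$ and $\eta$ preserve this decomposition. The summands with injective total value form a projective bimodule resolution of the algebra of the injective subcategory. Hence (5), the minimality argument and (8) all restrict to this subcategory.

Now let $f:A\to B$ be a bijection contributing a nonzero term. If $|B|\ge2$, then $\kappa(f)\le n-|B|\le n-2$. If $|B|\le1$, then $\beta(f)\neq0$ forces $\Gamma(f)=\varnothing$, so $\kappa(f)\le1$. The value $n-2$ is attained by an arrow when $n=3$, and by either bijection $\{n-1,n\}\to\{1,2\}$ when $n\ge4$. ∎

## 7. Proof of Theorem C

In this section all morphisms are also order-preserving, and $\Lambda\cong K\mathcal{PC}_n$ denotes the algebra of this subcategory. We construct an analogue of the Taylor resolution of a monomial ideal.

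Fix $A$. For $J\subseteq A\setminus\{1\}$, define a morphism
$$u_J:A\to A_J,\qquad u_J(a)=\max\big(\{1,\dots,a\}\setminus J\big).$$
Since $A\setminus A_J=J$, the sets $A_J$ are pairwise distinct.

For a morphism $g$ with source $A$, let $D(g)$ be the set of $j\in A$ such that $g(j)<j$ and, if $j-1\in A$, also $g(j-1)=g(j)$. If $g\ne1_A$, the least point $j$ moved by $g$ lies in $D(g)$. Indeed, if $j-1\in A$, then $j-1=g(j-1)\le g(j)\le j-1$. So $D(g)$ is empty exactly when $g=1_A$.

*Claim: $g=hu_J$ for some morphism $h$ if and only if $J\subseteq D(g)$.*

Suppose $g=hu_J$ and $j\in J$. Then $g(j)\le u_J(j)<j$. If $j-1\in A$, then $u_J(j-1)=u_J(j)$, so $g(j-1)=g(j)$. Thus $j\in D(g)$.

Conversely, suppose $J\subseteq D(g)$. The fibre of $u_J$ over $x\in A_J$ is $A\cap\{x,\dots,y\}$, where $y\ge x$ is largest with $\{x+1,\dots,y\}\subseteq J$. By the definition of $D(g)$, the map $g$ is constant on this fibre, with value at most $x$. So $g=hu_J$ for an order-decreasing surjection $h$. It is order-preserving because $g$ and $u_J$ are. This proves the claim.

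The left ideal $\Lambda u_J$ therefore has the basis $\{g:J\subseteq D(g)\}$. Since $u_J$ is surjective, $\Lambda u_J$ is isomorphic to the indecomposable projective $\Lambda1_{A_J}$. Form the complex
$$N_k=\bigoplus_{J\subseteq A\setminus\{1\},\ |J|=k}\Lambda u_J,$$
whose differential consists of the inclusions $\Lambda u_J\subseteq\Lambda u_{J\setminus\{j\}}$ with signs $\varepsilon(j,J)$.

As a complex of vector spaces, $N$ is the direct sum over $g$ of the shifted augmented chain complexes of the full simplices on the sets $D(g)$. These are acyclic unless $g=1_A$. Hence $N$ is a projective resolution of $S_A$. It is minimal, because every component of its differential is a map between non-isomorphic indecomposable projectives.

This gives the stated Ext groups, projective dimensions and global dimension. Finally, Stein's presentation has exactly one relation starting at $A$ for each two-element subset of $A\setminus\{1\}$. The number of these subsets is $\sum_B\dim\operatorname{Ext}^2(S_A,S_B)$, so the presentation is minimal. ∎
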